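\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hs}[2]{\langle #1,#2\rangle_2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title[A short proof that localization implies Chern triviality]
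{A short proof that localization\\ of generalized Wannier bases\\ implies Chern triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marcelli, Moscolari and Panati proved that an exponentially localized projection in $L^2(\R^2)$ has zero Chern character if it admits an $s$-localized generalized Wannier basis with $s>4$. Lu and Stubbs lowered the threshold to $s>1$. We give a short, self-contained proof for all $s>1$. It needs one boundary estimate and one Taylor expansion of $\eu^{\iu\eps X}$. Separately, we point out that a construction going back to Bourgain makes the statement false for $s=1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Wannier basis describes the occupied states of an insulator by orthonormal functions, each concentrated near a point of the sample. Its usefulness depends on how fast these functions decay \cite{MYSV}, and the decay is limited by topology. For a periodic insulator in two dimensions, exponentially decaying Wannier functions exist if the Chern number is zero \cite{BPCM}. Otherwise not even a finite second moment can be achieved \cite{MPPT}.

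Both notions make sense without periodicity. The translates of finitely many functions are replaced by a \emph{generalized Wannier basis} (GWB) \cite{NN}, which is called $s$-localized if its elements have uniformly bounded moments of order $2s$ about their centers. The Chern number is replaced by the \emph{Chern character} $C(P)$ of the Fermi projection $P$, which is a trace per unit volume \cite{BES}. Marcelli, Moscolari and Panati proved that the existence of an $s$-localized GWB with $s>4$ forces $C(P)=0$ \cite[Theorem~3.1]{MMP}. They expand the trace in the GWB and estimate the resulting multiple series. This requires pointwise bounds on the basis, trace class bounds for auxiliary position operators, and decay of the matrix elements of the position operators $X_j$.

Lu and Stubbs \cite{LS2} reached $s>1$ by a more direct argument, which is the closest to ours. Let $\chi$ be the characteristic function of $[-L,L]^2$, and let $Q$ project onto the basis elements centered in this square. Since a commutator of finite matrices is traceless, they can reduce the theorem to two Hilbert--Schmidt estimates,
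\begin{equation}\label{eq:two}
\norm{\chi P-Q}_2=o(L)
\qquad\text{and}\qquad
\norm{(P-Q)X_jQ}_2=o(L).
\end{equation}
Most of their work lies in the proofs of \eqref{eq:two}. The centers are moved to $\Z^2$, near-field and far-field bounds are proved for pairs of nested squares, with sides and corners treated separately, and each of the two estimates is then obtained from its own decomposition into a bulk and boundary layers.

In this paper we keep the projection $Q$ and remove those steps. The first estimate in \eqref{eq:two} is a single sum. Our main observation is that \emph{the second estimate follows from the first}. Indeed, $\eu^{\iu\eps X_j}$ is unitary and commutes with $\chi$, so that
\[
\norm{(P-Q)\,\eu^{\iu\eps X_j}Q}_2\le 2\,\norm{\chi P-Q}_2
\qquad\text{for every }\eps\in\R,
\]
and Taylor's formula in $\eps$ does the rest. No matrix element between two Wannier functions is estimated, and only one square appears. We also write the Chern character in terms of a Hilbert--Schmidt inner product, which settles all trace class questions at once. The complete proof is in Section~\ref{sec:proofs}. It uses nothing beyond elementary facts on bounded and Hilbert--Schmidt operators.

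The case $s=1$ is stated as an open problem in \cite{MMP,LS2}. In Appendix~\ref{app:endpoint}, which the proof of the theorem does not use, we show that the lowest Landau level is a counterexample. Thus the short proof covers every exponent for which the statement is true.

\subsection{Further references}
Bols \cite{Bol} has recently proved that an exponentially local projection on the lattice $\Z^2$ has an exponentially localized Wannier basis if and only if its Chern number is zero. His paper includes a simple proof of Chern triviality for lattice bases that decay faster than every power. There the Chern number is by definition an index. To reach $C(P)$ along that route one must also identify the index with the trace per unit volume, which is done in \cite[Appendix~A]{MMP} by means of Connes' area formula. A similar identification would be needed to use the results of Ludewig and Thiang \cite{LT} and of Rossi and Panati \cite{RP}, whose conclusion is triviality in the $K$-theory of the Roe algebra. We use no index theory. For the passage from algebraic to exponential localization see \cite{LS1}.

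Several of our ingredients have precedents. The cancellation of a finite-rank trace appears in Steger's argument against well-localized bases in phase space, reported in \cite{Bou} and carried out by Gr\"ochenig and Malinnikova \cite{GM}. In physics it is known as the vanishing of the total Chern marker of a finite sample \cite{BR}. The use of $\eu^{\iu\eps X}$ as a bounded substitute for $X$ is familiar from the theory of polarization \cite{Re}. Bounding a derivative by the function and a Taylor remainder is the idea of Landau's interpolation inequality \cite{La}. Finally, the counterexample for $s=1$ is in substance Bourgain's basis \cite{Bou}, viewed through the Bargmann transform.

\section{Setting and basic notions}

We use the definitions of \cite{MMP}. We write $\jp{\x}=(1+|\x|^2)^{1/2}$, and $X_j$ denotes multiplication by $x_j$ in $L^2(\R^2)$, for $j\in\{1,2\}$. For Hilbert--Schmidt operators we set $\hs{A}{B}=\Tr(A^*B)$ and $\norm{A}_2^2=\hs{A}{A}$.

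\begin{dfn}[Exponentially localized projection]
An orthogonal projection $P$ in $L^2(\R^2)$ is \emph{exponentially localized} if it has a jointly continuous integral kernel such that, for some $c,\beta>0$,
\begin{equation}\label{eq:kernel}
|P(\x,\y)|\le c\,\eu^{-\beta|\x-\y|}\qquad\text{for all }\x,\y\in\R^2.
\end{equation}
\end{dfn}

\subsection{Generalized Wannier bases}
Let $r>0$. A set $\D\subset\R^2$ is \emph{$r$-uniformly discrete} if no open ball of radius $r$ contains two of its points.

\begin{dfn}[$s$-localized GWB]
Let $s>0$. An orthonormal basis $\{\psi_{\gamma,a}\}_{\gamma\in\D,\,1\le a\le m(\gamma)}$ of $\Ran P$, with $\sup_\gamma m(\gamma)<\infty$, is a \emph{GWB $s$-localized around $\D$} if there is $M<\infty$ such that
\begin{equation}\label{eq:moment}
\int_{\R^2}\jp{\x-\gamma}^{2s}\,|\psi_{\gamma,a}(\x)|^2\,d\x\le M
\qquad\text{for all }\gamma,a.
\end{equation}
\end{dfn}

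\subsection{The Chern character}
Let $\chi_L$ be the characteristic function of $\Lambda_L=[-L,L]^2$.

\begin{dfn}[Chern character]
For an exponentially localized projection $P$ and $L\ge1$, let
\begin{equation}\label{eq:CL}
C_L(P)=\frac{2\pi}{4L^2}\,
\Tr\Big(\iu\,\chi_LP\,\big[[X_1,P],[X_2,P]\big]\,P\chi_L\Big).
\end{equation}
The \emph{Chern character} of $P$ is $C(P)=\lim_{L\to\infty}C_L(P)$, if the limit exists.
\end{dfn}

We check in Section~\ref{sec:wellposed} that the trace in \eqref{eq:CL} is well defined.

\section{Main result}

\begin{thm}[Localization implies Chern triviality]\label{thm:main}
Let $P$ be an exponentially localized projection in $L^2(\R^2)$, and let $s>1$. If $P$ admits a GWB that is $s$-localized around an $r$-uniformly discrete set, then $C(P)$ exists and equals zero.
\end{thm}

For $s>4$ this is \cite[Theorem~3.1]{MMP}, and the extension to $s>1$ is due to \cite{LS2}. Our contribution is the proof. The range of $s$ cannot be enlarged.

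\begin{prop}[Failure at $s=1$]\label{prop:endpoint}
The projection $\Pi$ onto the lowest Landau level is exponentially localized and has $C(\Pi)=1$. It admits a GWB that is $1$-localized around a square lattice, with one function per site.
\end{prop}

Since $\Pi$ is the spectral projection of a magnetic Schr\"odinger operator onto an isolated eigenvalue, the threshold $s_*$ in \cite[Conjecture~3.2]{MMP} cannot be $1$. This is consistent with the periodic theory \cite{MPPT}, which concerns bases made of the translates of finitely many functions. The proof of Proposition~\ref{prop:endpoint} is given in Appendix~\ref{app:endpoint}.

\section{Proofs}\label{sec:proofs}

Throughout this section $L\ge1$ and $\chi=\chi_L$. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on $P$ and on the GWB.

\subsection{The Chern character as an inner product}\label{sec:wellposed}
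By \eqref{eq:kernel}, the kernel $(x_j-y_j)P(\x,\y)$ is dominated by an integrable function of $\x-\y$. By Young's inequality it defines a bounded operator $K_j$, and $K_j^*=-K_j$. For $\varphi$ in the domain of $X_j$ we have $x_j(P\varphi)(\x)=(PX_j\varphi)(\x)+(K_j\varphi)(\x)$. Hence $P$ preserves that domain, and $K_j$ is the bounded extension of $[X_j,P]$.

Integrating the square of \eqref{eq:kernel} gives $\norm{P\chi}_2\lesssim L$. Therefore
\begin{equation}\label{eq:A}
A_j:=K_jP\chi\qquad\text{satisfies}\qquad\norm{A_j}_2\lesssim L .
\end{equation}
The operator $\chi P[K_1,K_2]P\chi=A_2^*A_1-A_1^*A_2$ is thus trace class, and
\begin{equation}\label{eq:inner}
C_L(P)=\frac{\pi}{L^2}\,\im\hs{A_1}{A_2}.
\end{equation}

\subsection{The idea of the proof}
Let $Q$ be the orthogonal projection onto the span of the $\psi_{\gamma,a}$ with $\gamma\in\Lambda_L$. We compare
\[
A_j=(1-P)X_jP\chi
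\qquad\text{with}\qquad
B_j:=(1-Q)X_jQ .
\]
Because $Q$ has finite rank, $\hs{B_1}{B_2}$ will turn out to be real. In view of \eqref{eq:A} and \eqref{eq:inner}, it then suffices to show that $\norm{A_j-B_j}_2=o(L)$. Lemma~\ref{lem:boundary} says that $Q$ is close to $\chi P$, and Lemma~\ref{lem:twist} shows that this closeness survives the insertion of the unbounded operator $X_j$.

\subsection{Proof of Theorem \ref{thm:main}}
Condition \eqref{eq:moment} remains true when $s$ is decreased, so we assume $1<s\le2$. Since $\D$ is uniformly discrete and $m(\gamma)$ is bounded, the number of indices $(\gamma,a)$ with $\gamma$ in a unit square is bounded uniformly in the square. In particular, the rank of $Q$ is $\lesssim L^2$. By \eqref{eq:moment}, $\Ran Q$ lies in the domain of $X_j$, so $X_jQ$ is a bounded operator of finite rank. Note also that $PQ=QP=Q$.

The first lemma is a version of the boundary estimates in \cite[Proposition~4.2]{MMP} and \cite{LS2}.

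\begin{lemma}\label{lem:boundary}
The operator $E:=\chi P-Q$ satisfies $\norm{E}_2\lesssim L^{1/2}$.
\end{lemma}

\begin{proof}
We have $E=EP$ and $E\psi_{\gamma,a}=(\chi-\chi(\gamma))\psi_{\gamma,a}$. The function $\chi-\chi(\gamma)$ has modulus at most $1$, and it vanishes on the open ball about $\gamma$ of radius $d(\gamma):=\dist(\gamma,\partial\Lambda_L)$. So \eqref{eq:moment} gives $\norm{E\psi_{\gamma,a}}^2\le M\jp{d(\gamma)}^{-2s}$. For each integer $n\ge0$, the region $\{n\le d<n+1\}$ is covered by $\lesssim L+n$ unit squares. Since $2s>2$,
\[
\norm{E}_2^2=\sum_{\gamma,a}\norm{E\psi_{\gamma,a}}^2
\lesssim\sum_{n\ge0}\frac{L+n}{\jp{n}^{2s}}\lesssim L. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:twist}
Let $\theta:=\frac12+\frac1{2s}<1$. Then $\norm{(P-Q)X_jQ}_2\lesssim L^\theta$.
\end{lemma}

\begin{proof}
Let $\eps>0$ and $U=\eu^{\iu\eps X_j}$. Since $U$ commutes with $\chi$, we have $U=\chi U-U(\chi-1)$. Moreover $(P-Q)\chi=(P-Q)E^*$ and $(\chi-1)Q=EQ$. Hence
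\begin{equation}\label{eq:twist}
\norm{(P-Q)UQ}_2=\norm{(P-Q)(E^*U-UE)Q}_2\le2\norm{E}_2\lesssim L^{1/2},
\end{equation}
uniformly in $\eps$. Now let $\psi=\psi_{\gamma,a}$ with $\gamma\in\Lambda_L$, and put $T=\eps(X_j-\gamma_j)$. Since $(P-Q)\psi=0$,
\[
\iu\eps\,(P-Q)X_j\psi
=\eu^{-\iu\eps\gamma_j}(P-Q)U\psi-(P-Q)\big(\eu^{\iu T}-1-\iu T\big)\psi .
\]
For real $t$ we have $|\eu^{\iu t}-1-\iu t|\le\min\{2|t|,t^2/2\}\le2|t|^s$. By \eqref{eq:moment}, the last term therefore has norm at most $2M^{1/2}\eps^s$. Taking the $\ell^2$-norm over these $\lesssim L^2$ vectors $\psi$ and using \eqref{eq:twist}, we get
\[
\eps\,\norm{(P-Q)X_jQ}_2\lesssim L^{1/2}+\eps^sL .
\]
The choice $\eps=L^{-1/(2s)}$ gives the claim.
\end{proof}

We can now conclude. The number
\begin{align*}
\hs{B_1}{B_2}
&=\hs{X_1Q}{X_2Q}-\hs{QX_1Q}{QX_2Q}\\
&=\sum_{\gamma\in\D\cap\Lambda_L}\sum_{a}\int_{\R^2}x_1x_2\,|\psi_{\gamma,a}(\x)|^2\,d\x
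-\Tr\big((QX_1Q)(QX_2Q)\big)
\end{align*}
is real, because a product of two Hermitian matrices has real trace. From $K_jQ=(1-P)X_jQ$ we obtain
\[
B_j-A_j=(P-Q)X_jQ+K_j(Q-P\chi)=(P-Q)X_jQ-K_jE^*.
\]
The two lemmas give $\norm{B_j-A_j}_2\lesssim L^\theta$, and then $\norm{B_j}_2\lesssim L$ by \eqref{eq:A}. By the Cauchy--Schwarz inequality,
\[
\big|\im\hs{A_1}{A_2}\big|
=\big|\im\big(\hs{A_1-B_1}{A_2}+\hs{B_1}{A_2-B_2}\big)\big|
\lesssim L^{1+\theta}.
\]
So \eqref{eq:inner} yields $|C_L(P)|\lesssim L^{\theta-1}$, which tends to zero as $L\to\infty$. \qed

\begin{rmk}
The bound $\norm{P\chi}_2\lesssim L$ also follows from Lemma~\ref{lem:boundary}, since $P\chi=Q+E^*$. Hence exponential localization is needed only to ensure that $P$ preserves the domain of $X_j$ and that $[X_j,P]$ is bounded. The theorem holds, with the same proof, for every orthogonal projection with these two properties.
\end{rmk}

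\appendix

\section{Proof of Proposition \ref{prop:endpoint}}\label{app:endpoint}

We identify $\R^2$ with $\C$ by $z=x_1+\iu x_2$. The lowest Landau level is the ground state space of $\frac12(-\iu\nabla-\mathbf A)^2$, with $\mathbf A(\x)=(-x_2,x_1)$. It consists of the square-integrable functions $F(z)\eu^{-|z|^2/2}$ with $F$ entire, and it has the orthonormal basis
\[
\varphi_k(z)=(\pi k!)^{-1/2}z^k\eu^{-|z|^2/2},\qquad k\ge0 .
\]
The kernel of $\Pi$ is therefore $\pi^{-1}\eu^{z\bar w-|z|^2/2-|w|^2/2}$. Its modulus is $\pi^{-1}\eu^{-|z-w|^2/2}$, so $\Pi$ is exponentially localized. From $z\varphi_k=\sqrt{k+1}\,\varphi_{k+1}$ and $\Pi\bar z\varphi_k=\sqrt k\,\varphi_{k-1}$ we get, on each $\varphi_k$,
\[
\iu\,\Pi\big[[X_1,\Pi],[X_2,\Pi]\big]\Pi
=\iu\,[\Pi X_1\Pi,\Pi X_2\Pi]
=\tfrac12[\Pi\bar z\Pi,\Pi z\Pi]=\tfrac12\Pi .
\]
Since $\Tr(\chi_L\Pi\chi_L)=4L^2/\pi$, it follows that $C(\Pi)=1$.

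To construct the basis, we start from a well-localized orthonormal family that is not complete. Following Bourgain's idea \cite{Bou}, we then spread each missing vector thinly over many members of the family. Below, $\lesssim$ hides absolute constants, and \emph{rapid} decay means pointwise decay faster than every power.

\medskip
\noindent\emph{Step 1: a localized orthonormal family.}
Let $\Gamma=\sqrt{2\pi}\,(\Z+\iu\Z)$. The magnetic translations $(T_\gamma f)(z)=\eu^{\iu\im(z\bar\gamma)}f(z-\gamma)$ preserve $\Ran\Pi$. They form a unitary representation of $\Gamma$, because $\im(\gamma\bar\eta)\in2\pi\Z$ for $\gamma,\eta\in\Gamma$. The Gram matrix of the vectors $T_\gamma\varphi_0$ is $G_{\gamma\eta}=\eu^{-|\gamma-\eta|^2/2}$. This is a convolution operator on $\ell^2(\Gamma)$ with a smooth symbol, and the symbol is strictly positive since $\sum_{n\in\Z^2\setminus\{0\}}\eu^{-\pi|n|^2}<1$. Thus $G^{-1/2}$ is the convolution with a rapidly decaying sequence. L\"owdin's orthonormalization \cite{Lo},
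\[
e_\gamma:=\sum_{\eta\in\Gamma}(G^{-1/2})_{\eta\gamma}\,T_\eta\varphi_0,
\qquad\gamma\in\Gamma,
\]
gives an orthonormal family in $\Ran\Pi$ such that $e_\gamma=T_\gamma e_0$ and $e_0$ decays rapidly.

The projection $\Pi_0$ onto the closed span of this family preserves rapid decay. Applying the Gram--Schmidt procedure to the vectors $\varphi_k-\Pi_0\varphi_k$, we obtain an orthonormal basis $\{f_l\}$ of $\Ran(\Pi-\Pi_0)$ with $\norm{\jp{z}f_l}<\infty$ for each $l$. No uniformity in $l$ is needed.

\medskip
\noindent\emph{Step 2: absorbing the missing vectors.}
List the points of $\Gamma$ by nondecreasing modulus, and cut the list into consecutive blocks $\Gamma_0,\Gamma_1,\dots$, where $\Gamma_k$ has $4^k$ points. Then $|\gamma|\lesssim2^k$ for $\gamma\in\Gamma_k$. The vectors $u_k:=2^{-k}\sum_{\gamma\in\Gamma_k}e_\gamma$ are orthonormal, and
\[
\norm{X_ju_k}\le2^{-k}\sum_{\gamma\in\Gamma_k}\norm{(X_j-\gamma_j)e_\gamma}
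+2^{-k}\Big(\sum_{\gamma\in\Gamma_k}\gamma_j^2\Big)^{1/2}\lesssim2^k .
\]
Arrange all the $u_k$ and all the $f_l$ in one sequence $v_0,v_1,\dots$, as follows. Place the $f_l$ at distinct odd positions $k_l$, so large that $\norm{\jp{z}f_l}\le2^{k_l}$. Fill the remaining positions with $u_0,u_1,\dots$ in this order. Each $u_k$ lands at a position $\ge k$, so $\norm{\jp{z}v_k}\lesssim2^k$ for all $k$.

Let $\mathcal K$ be the orthogonal complement of $\{u_k\}_{k\ge0}$ in $\Ran\Pi_0$. Then $\{v_k\}_{k\ge0}$ is an orthonormal basis of the orthogonal complement of $\mathcal K$ in $\Ran\Pi$. Hence there is a unitary map $W\colon\Ran\Pi_0\to\Ran\Pi$ that is the identity on $\mathcal K$ and sends $u_k$ to $v_k$. For $\gamma\in\Gamma_k$ we have $e_\gamma-2^{-k}u_k\in\mathcal K$, and so
\[
\psi_\gamma:=We_\gamma=e_\gamma+2^{-k}(v_k-u_k).
\]
The family $\{\psi_\gamma\}_{\gamma\in\Gamma}$ is an orthonormal basis of $\Ran\Pi$. Since $\jp{z-\gamma}\le\jp{z}+|\gamma|$,
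\[
\norm{\jp{z-\gamma}\psi_\gamma}
\le\norm{\jp{z}e_0}+2^{-k}\big(\norm{\jp{z}v_k}+\norm{\jp{z}u_k}+2|\gamma|\big)
\lesssim1 .
\]
This is \eqref{eq:moment} with $s=1$. \qed

\end{document}
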